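\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\OL}{\mathcal{O}_{L}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
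\newcommand{\cX}{\mathcal{X}}

\title[A uniform theorem on Hilbert-Speiser fields]
{A uniform finiteness theorem for the \\ quantitative Hilbert-Speiser property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Every tame $C_p$-Galois extension of $\Q$ has a
normal integral basis, given by Gaussian periods, whose nontrivial Lagrange
resolvents all have the same absolute value. We show that there is an absolute
constant $\eta>0$ such that, for all but finitely many pairs $(K,p)$ with $K$ a
number field of degree at least $3$, some tame $C_p$-Galois extension of $K$
has no normal integral basis whose resolvents agree in absolute value even up
to a factor $p^{\eta}$. Here $K$ and $p$ vary simultaneously, with no condition
on the signature or Galois group of $K$. We also show that only finitely many
pairs $(K,p)$ with $p\geq 7$ have $K$ a totally real Hilbert-Speiser field of
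type $C_p$, of degree at least $3$ and class number $1$, with $K(\zeta_p)$ of
odd class number. The proofs use the recently announced zero-free half-plane
for Hecke $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a Galois extension of number fields with group $G$. An element $x$
with $\OL=\OK[G]x$ is said to generate a normal integral basis. For such an
element to exist, $L/K$ must be tame. By the Hilbert-Speiser Theorem, tameness
is also sufficient when $K=\Q$ and $G$ is abelian. Greither, Replogle, Rubin
and Srivastav \cite{grrs} proved that this is so for no other base field.

One calls $K$ a \emph{Hilbert-Speiser field of type $G$} if all its tame
$G$-Galois extensions have normal integral bases. The basic case is that of the
cyclic group $C_p$ of prime order $p$, and here the property has consequences
for wild extensions too. Byott, Carter, Greither and Johnston \cite{bcgj}
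showed that it implies a form of Leopoldt's Theorem for all $C_p$-Galois
extensions of $K$, provided that $K$ is totally real or Galois over $\Q$.

One would therefore like to know which pairs $(K,p)$ have this property. The
argument of \cite{grrs} excludes, for each $K\neq\Q$, an infinite set of primes
depending on $K$. Herreng \cite{herreng} and Greither and Johnston \cite{gj}
restrict the ramification of $p$ in $K$. In particular, a totally real
Hilbert-Speiser field of type $C_p$ with $p\geq7$ is unramified at $p$
\cite[Theorem 1.1]{gj}. There are complete lists for imaginary quadratic fields
\cite{ist} and, when $p\geq5$, for Galois CM fields \cite{ich10}. Building on
\cite{ich16}, Ferri and Greither \cite{fg} proved that there are finitely many
totally real Galois examples for each of $p=7,11,19,43,67,163$. Under GRH they
obtained finiteness of the totally real examples for each fixed
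$p\equiv3\pmod 4$.

The purpose of this article is to prove a finiteness theorem in which the field
and the prime are both arbitrary. It concerns the Hilbert-Speiser Theorem in
the form in which the classical proof delivers it. Let $p$ be odd, let $\zeta$
be a primitive $p$th root of unity in an algebraic closure $\Kbar$ of $K$, and
let $L/K$ be cyclic of degree $p$ with generator $g$. For a generator $x$ of a
normal integral basis, put
\[
(x|a)=\sum_{j=0}^{p-1}g^{j}(x)\,\zeta^{-aj}
\qquad\text{and}\qquad
\kappa(x)=\max\left|\frac{\iota(x|a)}{\iota(x|b)}\right|^{2},
\]
the maximum being over all $a,b\in\F_p^{\times}$ and all embeddings
$\iota:\Kbar\to\C$. At each infinite place of $K$, the numbers $|\iota(x|a)|^2$
are the eigenvalues of the Gram matrix of the basis $\{g^j(x)\}$. Thus
$\kappa(x)$ is the condition number of this matrix on the trace zero part, at
the worst place. If $K=\Q$ and $x$ is the Gaussian period, then the $(x|a)$
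with $a\neq0$ are Gauss sums of a common conductor, and so $\kappa(x)=1$
(compare \cite[Chapter IV]{cp}).

\begin{definition}\label{def:bound}
Let $B\geq1$. A number field $K$ is \emph{Hilbert-Speiser of type $C_p$ with
bound $B$} if every tame $C_p$-Galois extension of $K$ has a normal integral
basis with a generator $x$ satisfying $\kappa(x)\leq B$.
\end{definition}

So $\Q$ has this property with bound $1$ for every $p$. When
$[K(\zeta):K]=p-1$, any Hilbert-Speiser field of type $C_p$ has it with
\emph{some} bound, since by Dirichlet's theorem the resolvents can be balanced,
up to a bounded factor, by a unit of $\OK[C_p]$. Our main result is the
following.

\begin{theorem}\label{main}
There is an absolute constant $\eta>0$ with the following property. There are
only finitely many pairs $(K,p)$, with $K$ a number field of degree at least
$3$ and $p$ an odd prime, such that $K$ is Hilbert-Speiser of type $C_p$ with
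bound $p^{\eta}$.
\end{theorem}

In particular, any one sufficiently large prime $p$ distinguishes $\Q$ from all
number fields of degree at least $3$ at once. For totally real fields, the
bound can be exchanged for conditions on class numbers.

\begin{theorem}\label{real}
There are only finitely many pairs $(K,p)$, with $K$ a totally real field of
degree at least $3$ and $p\geq7$ a prime, such that
\begin{enumerate}
\item[(a)] $K$ is Hilbert-Speiser of type $C_p$; and
\item[(b)] $K$ has class number $1$ and $K(\zeta)$ has odd class number.
\end{enumerate}
\end{theorem}

Both theorems start from an elementary inequality.

\begin{proposition}\label{key}
Let $K$ be a number field of degree $n$ which is Hilbert-Speiser of type $C_p$
with bound $B$. Then every prime $\fl$ of $K$ with $\Nm\fl\equiv1\pmod p$
satisfies $\Nm\fl\geq(p/4B)^{n}$.
\end{proposition}

To prove this we construct an analogue over $K$ of a Jacobi sum. Its
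coefficients, reduced modulo $\fl$, form a word of a Reed-Solomon code, so few
of them coincide. This is the BCH bound of coding theory \cite[Chapter 7]{ms}.
Absolute values of resolvents were used to rule out normal integral bases by
Brinkhuis \cite{brinkhuis}. The idea of playing small split primes against a
lower bound for heights is familiar from work on exponents of class groups,
such as \cite{ad}, on which the conditional result of \cite{fg} rests.

Write $D$ for the absolute value of the discriminant of $K$. A counting
argument improves the bound in Proposition \ref{key}, for most $\fl$ and small
$B$, to nearly $Dp^{n}$. This is the size of the conductor of the relevant
$L$-functions, and we need primes which are smaller still. To find them we use
the following recent result.

\begin{theorem}[\cite{openai}, \cite{liu}]\label{qrh}
There is an absolute constant $\delta\in(0,\frac18]$ such that no Hecke
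$L$-function of a character of finite order, over any number field, has a zero
with $\re s>1-\delta$.
\end{theorem}

For Dirichlet $L$-functions this is \cite[Theorem 1.1]{openai}, with
$\delta=\frac18$. The extension to all number fields is in \cite{liu}, following
a strategy of Cureton and Thorner. These papers are at present preprints.
Theorems \ref{main}, \ref{real} and \ref{primes} depend on them, but not on the
value of $\delta$. For abelian $K$ only the Dirichlet case is used. From
Theorem \ref{qrh} we deduce, by a sieve argument, the next result.

\begin{theorem}\label{primes}
For each $n\geq3$ there are constants $\nu\in(0,1)$ and $X_0$ with the following
property. Let $K$ be a number field of degree $n$, let $p$ be an odd prime, and
let $X\geq\max\{X_0,(Dp^{n})^{1-\nu}\}$. Then $K$ has at least $X/(10p\log X)$
primes $\fl$ of degree one with $X/2<\Nm\fl\leq X$ and $\Nm\fl\equiv1\pmod p$.
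\end{theorem}

Finally, for quadratic fields we obtain a weaker statement, which is
independent of Theorem \ref{qrh}.

\begin{theorem}\label{quadratic}
Let $K$ be a quadratic field and let $B\geq1$. The primes $p$ for which $K$ is
Hilbert-Speiser of type $C_p$ with bound $B$ have density zero in the set of
all primes.
\end{theorem}

\begin{corollary}
Let $B\geq1$. Then $\Q$ is the only number field which is Hilbert-Speiser of
type $C_p$ with bound $B$ for a set of primes $p$ of positive upper density.
\end{corollary}

\begin{remark}
We have not been able to remove condition (b) from Theorem \ref{real}, nor to
include real quadratic fields in Theorem \ref{main}. For the latter, our method
would need a prime $\ell\equiv1\pmod p$ below a constant multiple of $p^2$ for
every large $p$, and this is not known even under GRH.
\end{remark}

\section{Realisable Classes and Jacobi Elements}

Throughout, $p$ is an odd prime and $K$ is a number field of degree $n$. Put
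\[
\Gamma=\OK[T]/(1+T+\cdots+T^{p-1}),\qquad R=K\otimes_{\OK}\Gamma .
\]
Then $R$ is a product of copies of $K(\zeta)$, and the order $\Gamma$ is maximal
and unramified over $\OK$ away from $p$. For $f\in R$ and $a\in\F_p^\times$ we
write $f_a=f(\zeta^a)$. For $\omega\in\Gal(\Kbar/K)$ define $k=k(\omega)$ by
$\omega(\zeta)=\zeta^{k}$. The map $f\mapsto(f_a)$ identifies $R$ with the set
of tuples in $\Kbar$ such that $\omega(f_a)=f_{ka}$ for all $\omega$ and $a$.
For $f\in R^\times$ we put $\kappa(f)=\max|\iota(f_a/f_b)|^2$, with the maximum
taken as before.

Let $\fl$ be a prime of $K$ with $\Nm\fl\equiv1\pmod p$, and choose
$r\in(\OK/\fl)^\times$ of order $p$. Then $\fl\Gamma$ is the product of the
$p-1$ distinct maximal ideals $\fL_a=(\fl,T-r^a)$, $a\in\F_p^\times$.

\begin{definition}
A \emph{Jacobi element} at $\fl$ is an element $J\in\Gamma$ such that
$J\Gamma=\fL_1\fL_2\cdots\fL_{(p-1)/2}$ for some choice of $r$.
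\end{definition}

For $K=\Q$, Stickelberger's theorem shows that the Jacobi sum $J(\chi,\chi)$ of
a character $\chi$ of order $p$ modulo $\fl$ is a Jacobi element, and it has
$\kappa=1$. The first assertion of the next proposition is a case of McCulloh's
theorem on realisable classes \cite{mcc83}, \cite{mcc87}. We go through his
construction in order to control it at the infinite places.

\begin{proposition}\label{jacobi}
Let $K$ be Hilbert-Speiser of type $C_p$ and let $\Nm\fl\equiv1\pmod p$. Then
there is a Jacobi element $J$ at $\fl$. If $K$ is Hilbert-Speiser of type $C_p$
with bound $B$, and $B'>B$, then $J$ can be chosen with $\kappa(J)\leq B'$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. We apply Hecke's equidistribution theorem for primes
\cite[Chapter XV]{lang} in each simple component of $R$. For all sufficiently
large $Y$, it provides $v\in R^\times$ such that
\begin{itemize}
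\item $v\in1+p^2\Gamma_\fp$ for every prime $\fp$ of $K$ above $p$;
\item $Y\leq|\iota(v_b)|\leq(1+\varepsilon)Y$ for all $\iota$ and $b$;
\item $v\Gamma=\fL_{-1}^{-2}\,\fL_{(p-1)/2}\,\fQ_1\cdots\fQ_m$, where the $\fQ_i$
are primes of degree one, one in each component, lying over distinct rational
primes which do not divide $p\,\Nm\fl$.
\end{itemize}
For $c\in\F_p^\times$ let $\langle c\rangle$ be its representative in
$[1,p-1]$. Choose $u_b\in\Kbar$ with $u_b^p=v_b$, and put
\[
w_a=\prod_{b\in\F_p^\times}u_b^{\langle a/b\rangle}.
\]
For $\omega\in\Gal(\Kbar/K)$ we have $\omega(u_b)=\zeta^{e_b}u_{kb}$ for some
$e_b\in\F_p$. With $h(\omega)=k^{-1}\sum_b e_b/b$, this gives
\begin{equation}\label{cocycle}
\omega(w_a)=\zeta^{kah(\omega)}w_{ka}.
\end{equation}
It follows that $h$ is a continuous homomorphism to $\F_p$. Let $L$ be the
fixed field of its kernel. Then $L\subseteq K(\zeta,w_1)$, and
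$w_1^p\in K(\zeta)$.

Let $\fp\mid p$ and embed $\Kbar$ in $\overline{K_\fp}$. There is
$v'\in1+p\Gamma_\fp$ with $v'^{\,p}=v$, so $u_b=\zeta^{f_b}v'_b$ for some
$f_b\in\F_p$. Hence $(w_a)$ is the tuple of values of
\begin{equation}\label{local-unit}
T^{\sum_b f_b/b}\prod_{c\in\F_p^\times}v'(T^{1/c})^{\langle c\rangle}
\in\Gamma_\fp^\times,
\end{equation}
where the exponents of $T$ are read in $\F_p$. By (\ref{cocycle}), $h$ vanishes
on the decomposition group. So $\fp$ splits completely in $L$, and $L/K$ is
tame.

Now let $\fq\nmid p$ be a prime of $K$, and let $\ord$ be an extension to
$\Kbar$ of its normalised valuation. There are three cases.
\begin{enumerate}
\item[(i)] If $\fq=\fl$, choose $\ord$ so that $\zeta$ reduces to $r$. Then
\[
\ord(w_a)=\frac{\langle-2a\rangle-2\langle-a\rangle}{p},
\]
which is $-1$ if $\langle a\rangle<p/2$ and is $0$ otherwise.
\item[(ii)] If $\fq$ lies below some $\fQ_i$, then $\ord(v_b)$ is $1$ for one
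$b$ and $0$ for the others. So $\ord(w_a)$ takes each of the values
$1/p,\dots,(p-1)/p$ once.
\item[(iii)] Otherwise $\ord(w_a)=0$ for all $a$.
\end{enumerate}
By (ii), the tuple $(w_a)$ does not come from $R$. So $h\neq0$ and $[L:K]=p$. In
cases (i) and (iii), $\fq$ is unramified in $L$ by Kummer theory.

Let $g$ be the generator of $\Gal(L/K)$ with $h(g)=1$, and let $x$ generate a
normal integral basis of $L/K$. The resolvents $(x|a)$ also satisfy
(\ref{cocycle}), so there is $J\in R^\times$ with $J_a=(x|a)/w_a$. We claim that
$J$ is a Jacobi element.

A prime $\fp\mid p$ splits completely, so $\sum_jg^j(x)T^{-j}$ is a unit of
$\mathcal{O}_{K_\fp}[T]/(T^p-1)$. With (\ref{local-unit}), this gives
$J\in\Gamma_\fp^\times$. At $\fq\nmid p$ we have $\ord(x|a)\geq0$, and
$\ord(x|a)\equiv\ord(w_a)\pmod\Z$ because $J_a\in K(\zeta)$. Also
$\prod_{a\in\F_p}(x|a)^2$ generates the discriminant of $L/K$, whose valuation
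is at most $p-1$ in case (ii) and is $0$ in the other cases. Therefore
$\ord(x|a)=\ord(w_a)$ in case (ii), and $\ord(x|a)=0$ in cases (i) and (iii).
This proves the claim.

Finally, $\sum_c\langle c\rangle/p=(p-1)/2$, so
$|\iota(w_a/w_b)|^2\leq(1+\varepsilon)^{p-1}$. Thus
$\kappa(J)\leq(1+\varepsilon)^{p-1}\kappa(x)$, and the second assertion follows
on taking $\varepsilon$ small.
\end{proof}

\section{Small Elements and the Proof of Proposition \ref{key}}

In this section $J$ is a Jacobi element at $\fl$ with $\kappa(J)\leq B$, and
$\iota$ runs through the $n$ embeddings of $K$ in $\C$. We represent $J$ by a
polynomial $\sum_{i=0}^{p-1}c_iT^i$ with $c_i\in\OK$.

\begin{lemma}\label{bch}
There are at least $p(p+1)/4$ pairs $i<j$ with $c_i\neq c_j$.
\end{lemma}

\begin{proof}
We work in the field $\OK/\fl$. There $J(r^a)=0$ for $1\leq a\leq(p-1)/2$, and
$J(r^{-a})\neq0$ for the same $a$. By Fourier inversion, $c_i=P(r^i)$, where
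\[
P(Z)=\frac1p\sum_{a=0}^{(p-1)/2}J(r^{-a})Z^{a}.
\]
This polynomial has degree exactly $(p-1)/2$, so it takes no value more than
$(p-1)/2$ times. Hence each $c_i$ differs from at least $(p+1)/2$ of the $c_j$.
\end{proof}

Extend each $\iota$ to $\Kbar$, and let $\mu_\iota$ be the geometric mean of the
$p-1$ numbers $|\iota(J_a)|^2$. This does not depend on the extension. Since
$\Gamma/J\Gamma$ has order $(\Nm\fl)^{(p-1)/2}$, we have
\begin{equation}\label{mu}
\prod_\iota\mu_\iota=\Nm\fl,\qquad\text{and also}\qquad
|\iota(J_a)|^2\leq B\mu_\iota .
\end{equation}
Put $\rho=p(p+1)/(4(p-1))$. Then $\rho>p/4$, and $\rho\geq p^{1/3}$ for every
odd prime $p$.

\begin{lemma}\label{small}
There are nonzero elements $\gamma\in\OK$ and $\xi\in\fl$ such that
\[
\frac1n\sum_\iota\frac{|\iota(\gamma)|^2}{\mu_\iota}\leq\frac B\rho
\qquad\text{and}\qquad
\frac1n\sum_\iota\frac{|\iota(\xi)|^2}{\mu_\iota^2}\leq B^2 .
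\]
In particular, $1\leq|\Nm\gamma|^2\leq(B/\rho)^n\,\Nm\fl$ and
$|\Nm\xi|\leq B^n\,\Nm\fl$.
\end{lemma}

\begin{proof}
Parseval's identity and (\ref{mu}) give
\begin{equation}\label{parseval}
\sum_{i<j}|\iota(c_i-c_j)|^2=\sum_{a\neq0}|\iota(J_a)|^2\leq(p-1)B\mu_\iota .
\end{equation}
Divide by $\mu_\iota$ and sum over $\iota$. By Lemma \ref{bch}, one of the
nonzero differences $\gamma=c_i-c_j$ satisfies the first inequality.

The element $J(T)J(T^{-1})$ generates $\fl\Gamma$. It is therefore represented
by a polynomial $\sum_{i=0}^{p-1} c'_iT^i$ whose coefficients lie in $\fl$ and
are not all equal. At least $p-1$ of the differences $c'_i-c'_j$ with $i<j$ are
nonzero, and
\[
\sum_{i<j}|\iota(c'_i-c'_j)|^2=\sum_{a\neq0}|\iota(J_aJ_{-a})|^2
\leq(p-1)B^2\mu_\iota^2 .
\]
So one of these differences serves as $\xi$. The last assertion follows from the
inequality of arithmetic and geometric means.
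\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Proposition \ref{jacobi} and Lemma \ref{small}, we have
$\Nm\fl\geq(\rho/B')^n$ for every $B'>B$.
\end{proof}

A Jacobi element also bounds the discriminant.

\begin{lemma}\label{disc}
If $\fl$ is unramified and of degree one over $\Q$, then
\[
D\leq n^n(pB)^{n(n-1)}(\Nm\fl)^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a nonzero difference $c_i-c_j$. Let $U$ be the $\Q$-span of all
the quotients $(c_i-c_j)/\gamma$, and put $K_0=\Q(U)$. Then $J/\gamma$ is
represented by a polynomial over $K_0$. So every conjugate of $J_1/J_{-1}$ over
$K_0$ has the form $J_a/J_{-a}$. For each $a$, the primes of $\Kbar$ at which
$J_a/J_{-a}$ is not a unit are exactly those above $\fl$. This set of primes is
therefore stable under $\Gal(\Kbar/K_0)$, so $\fl$ is the only prime of $K$
above $\fl\cap K_0$. The hypothesis on $\fl$ now forces $K_0=K$.

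As $1\in U$, the spaces $U\subseteq U^2\subseteq\cdots$ increase strictly until
they reach $K$, so $U^{n-1}=K$. Hence there are $n$ monomials of degree $n-1$ in
the $c_i-c_j$ which are linearly independent over $\Q$. Their discriminant is at
least $D$ in absolute value. By (\ref{parseval}) and Hadamard's inequality, it
is at most $\prod_\iota n(pB\mu_\iota)^{n-1}$.
\end{proof}

\section{Primes below the Conductor}

In this section we prove Theorem \ref{primes}. Put $Q=Dp^n$. Write
\[
\zeta_K(s)=\sum_m a(m)m^{-s},\qquad \zeta_K(s)^{-1}=\sum_m a^-(m)m^{-s}.
\]
Both sequences are bounded in absolute value by the $n$-fold divisor function
$d_n(m)$. The letter $q$ denotes a rational prime. Thus $a(q)$ is the number of
primes of degree one above $q$, and $a^-(q^j)=0$ for $j>n$.

For a Dirichlet character $\chi$ modulo $p$, let
$L_K(s,\chi)=\sum a(m)\chi(m)m^{-s}$. Apart from the Euler factors above $p$,
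this is the $L$-function of the Hecke character $\chi\circ\Nm$, and its
conductor (including the factor $D$) is at most $Q$. Let $\cX$ be the set of
$\chi$ for which $\chi\circ\Nm$ is nontrivial. The character $\chi\circ\Nm$ is
tamely ramified at a prime $\fp\mid p$ of ramification index $e$, unless
$\chi^e=1$, when it is unramified. So for all but at most $n$ characters $\chi$,
its finite conductor is the product of the primes above $p$. In particular, at
most $n$ characters lie outside $\cX$.

Theorem \ref{qrh} is used only through the estimate
\begin{equation}\label{pnt}
\sum_{q\leq x}a(q)\chi(q)\log q
=\mathbf{1}_{\chi\notin\cX}\,x+O\bigl(x^{1-\delta}(\log x)^2\log Q\bigr)
\qquad(x\geq2),
\end{equation}
in which the implied constant is absolute. This follows from the explicit
formula \cite[Theorem 7.1]{lo}, for the single character $\chi\circ\Nm$ and
truncated at height $x$. Indeed, the nontrivial zeros lie in
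$\delta\leq\re s\leq1-\delta$, there are $O(\log Q+n\log(|t|+2))$ of them with
imaginary part in $[t,t+1]$, and $n\leq\log Q$. Higher prime powers contribute
$O(nx^{1/2})$.

\begin{lemma}\label{crude}
There is a prime $\fl$ of $K$, unramified and of degree one over $\Q$, with
$\Nm\fl\equiv1\pmod p$ and $\Nm\fl\ll(p\log Q)^{2/\delta}$. The implied constant
is absolute.
\end{lemma}

\begin{proof}
Summing (\ref{pnt}) over $\chi$ gives
\[
(p-1)\sum_{q\leq x,\ q\equiv1\,(p)}a(q)\log q
\geq x-O\bigl(px^{1-\delta}(\log x)^2\log Q\bigr).
\]
The primes dividing $D$ contribute at most $pn\log D\leq p(\log Q)^2$ to the left
side. Now take $x$ to be a large constant multiple of $(p\log Q)^{2/\delta}$.
\end{proof}

\subsection{Mean values}

For the rest of this section we fix $n\geq3$ and put
\[
\alpha=\min\Bigl\{\delta,\frac1{400n^2}\Bigr\},\qquad
\nu=\frac\alpha8,\qquad\theta=\frac{\alpha^2}{200}.
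\]
Let $X\geq Q^{1-\nu}$ be large in terms of $n$, and put $y=X^{1/2-\alpha}$ and
$z=X^{\theta}$. Then
\begin{equation}\label{sizes}
Q\leq X^{1+\alpha/4}\qquad\text{and}\qquad p\leq Q^{1/3}\leq y^{3/4}\leq X^{3/8}.
\end{equation}
Let $\varepsilon>0$ be sufficiently small in terms of $n$. Implied constants may
now depend on $n$ and $\varepsilon$. We write $A_1\preccurlyeq A_2$ if
$A_1\ll X^{C\varepsilon}A_2$ with $C$ depending only on $n$.

For $F(t,\chi)=\sum_{m\leq M}f(m)\chi(m)m^{-it}$, put
$F^*(\chi)=\max_{|t|\leq X^\varepsilon}|F(t,\chi)|$. Suppose that $1\leq M\leq X$
and $f(m)\preccurlyeq1$. The mean value theorem and Huxley's large values theorem
for Dirichlet polynomials with characters (see \cite[Chapter 9]{ik}) then give
\begin{gather}
\sum_{\chi\in\cX}F^*(\chi)^2\preccurlyeq(M+p)M,\label{mv}\\
\#\{\chi\in\cX:F^*(\chi)\geq H\}\preccurlyeq M^2H^{-2}+pM^4H^{-6}.\label{huxley}
\end{gather}

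\begin{lemma}\label{short}
Suppose that $X^{\theta^2}\leq M\leq y$ and $|f(m)|\leq d_n(m)$, and put
$w=\log M/\log(y^2)$. Then $\sum_{\chi\in\cX}(F^*(\chi)/M)^{1/w}\preccurlyeq1$.
\end{lemma}

\begin{proof}
We have $F^*(\chi)\preccurlyeq M$ and $(M^{-u})^{1/w}=y^{-2u}$. The characters
with $F^*(\chi)\leq M^{5/8}$ contribute at most $py^{-3/4}\leq1$. By dyadic
subdivision, it is enough to show that the number $\Psi$ of $\chi\in\cX$ with
$F^*(\chi)\geq M^{1-u}$ satisfies $\Psi\preccurlyeq y^{2u}$ for $0\leq u\leq3/8$.

Let $j$ be maximal with $M_1=M^j\leq y$. Then $j\leq\theta^{-2}$ and
$M_1>y^{1/2}$. Applying (\ref{mv}) and (\ref{huxley}) to $F^j$, we obtain
\[
\Psi\preccurlyeq M_1^{2u}+p\min\{M_1^{2u-1},M_1^{6u-2}\}
\leq y^{2u}+\min\{y^{u+1/4},y^{3u-1/4}\}\leq2y^{2u}.\qedhere
\]
\end{proof}

\begin{lemma}\label{moment}
We have
$\sum_{\chi\in\cX}|L_K(\tfrac12+it,\chi)|^2\preccurlyeq Q^{1/2}(2+|t|)^{n}$.
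\end{lemma}

\begin{proof}
For the at most $n$ exceptional characters described above, this is the convexity
bound. The others have a common conductor, and their gamma factors depend only on
$\chi(-1)$. For each value of $\chi(-1)$, the approximate functional equation
\cite[Theorem 5.3]{ik} bounds $L_K(\frac12+it,\chi)$ by two sums, in $\chi$ and
in $\overline\chi$. Their coefficients are independent of $\chi$, are
$O(d_n(m)m^{-1/2})$, and decay rapidly for $m>Q^{1/2}(2+|t|)^{n/2}$. Now use the
inequality
\[
\sum_\chi\Bigl|\sum_{m\leq M}f(m)\chi(m)\Bigr|^2\leq(M+p)\sum_{m\leq M}|f(m)|^2
\]
on dyadic ranges, together with $p\leq Q^{1/2}$.
\end{proof}

\subsection{A sifted sequence}

We cannot treat the primes themselves, because of sums of length close to
$Q^{1/2}$. Instead we sift only up to $y$, and afterwards discard the products of
two primes by an upper bound, in the manner of \cite{harman}.

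Let $b_0(m)=a(m)$ if $m$ has no prime factor $q\leq y$, and let $b_0(m)=0$
otherwise. Let $a_z^-$ be the restriction of $a^-$ to the integers with no prime
factor exceeding $z$. Let $\varpi$ be the restriction of $a$ to the primes in
$(z,y]$. With $*$ denoting Dirichlet convolution, put
\[
c=a_z^-*\sum_{j\geq0}\frac{(-1)^j}{j!}\varpi^{*j},\qquad b=a*c .
\]
These functions are multiplicative, with $|c|\leq d_n$ and $|b|\leq d_{2n}$. The
Euler factor of $b$ at $q$ is $1$ if $q\leq z$, is that of $\zeta_K$ if $q>y$, and
is $1+O(q^{-2s})$ if $z<q\leq y$. Hence $b(m)=b_0(m)$ unless $q^2\mid m$ for some
$q\in(z,y]$. As $y\leq X/(pz)$, it follows that
\begin{equation}\label{squares}
\sum_{m\leq X}|b(m)-b_0(m)|\preccurlyeq\frac Xz,\qquad
\sum_{m\leq X,\ m\equiv1\,(p)}|b(m)-b_0(m)|\preccurlyeq\frac X{pz}.
\end{equation}

Fix a smooth function $W$ supported in $[\frac12,1]$, with $0\leq W\leq1$ and
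$\int W\geq\frac14$. Its Mellin transform decays rapidly on vertical lines. Put
\[
S(\chi)=\sum_mb(m)\chi(m)W(m/X).
\]

\begin{proposition}\label{equi}
We have $\sum_{\chi\in\cX}|S(\chi)|\ll X^{1-\theta}$.
\end{proposition}

\begin{proof}
Choose a smooth function $V$ supported in $[\frac14,1]$, with $0\leq V\leq1$, such
that $\sum V(m/M_0)=1$ for $m\geq1$, where $M_0$ runs through the powers of $2$.
Then
\[
S(\chi)=\sum_{M_0}\sum_{m_0,m}a(m_0)V(m_0/M_0)\,c(m)\,\chi(m_0m)\,W(m_0m/X).
\]
Let $S_1(\chi)$ be the part with $M_0>X^{1/2+\alpha/2}$, and let $S_2(\chi)$ be
the rest.

\emph{Step 1: the sum $S_1$.} Fix $M_0$. We may restrict $m$ to
$m\leq M=4X/M_0$. Apply Mellin inversion to $W$ on the line $\re s=0$, and to $V$
on the line $\re s=\frac12$. The latter is permissible since $L_K(s,\chi)$ is
entire for $\chi\in\cX$. By Cauchy's inequality, Lemma \ref{moment} and the
inequality displayed in its proof, the contribution of $M_0$ to
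$\sum_\chi|S_1(\chi)|$ is
\[
\preccurlyeq\bigl(M_0\,Q^{1/2}\,M(M+p)\bigr)^{1/2}
\ll\bigl(X\cdot X^{1/2+\alpha/8}\cdot X^{1/2-\alpha/2}\bigr)^{1/2}
=X^{1-3\alpha/16}.
\]
Hence
\begin{equation}\label{S1}
\sum_{\chi\in\cX}|S_1(\chi)|\ll X^{1-\alpha/8}.
\end{equation}

\emph{Step 2: a bound for each character.} Let $\chi\in\cX$. The logarithm of
$\sum b(m)\chi(m)m^{-s}$ differs from $\sum_{q>y}a(q)\chi(q)q^{-s}$ by a function
which is holomorphic and bounded for $\re s\geq\frac34$. By (\ref{pnt}) and
partial summation, the sum over $q$ converges for $\re s>1-\delta$. It is
$O(|s|y^{-\delta/2}(\log X)^3)$ for $1-\delta/2\leq\re s\leq2$, and so is bounded
on the part of this strip with imaginary part at most $y^{\delta/4}$ in absolute
value. Write $S(\chi)$ as a Mellin integral on $\re s=2$, and move that part of
the contour to $\re s=1-\delta/2$. This gives $S(\chi)\ll X^{1-\delta/2}$. With
(\ref{S1}) and $\alpha\leq\delta$, we obtain
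\begin{equation}\label{sup}
S_2(\chi)\ll X^{1-\alpha/8}.
\end{equation}

\emph{Step 3: factorising $S_2$.} Let $m\leq X$ with $a_z^-(m)\neq0$. Let $t_1$ be
the least positive integer for which the part $m_1$ of $m$ composed of primes
$q\leq t_1$ exceeds $X^{1/3}$. Let $t_2\geq t_1$ be the least integer for which
the part $m_2$ composed of primes in $(t_1,t_2]$ exceeds $X^{1/3}$. In either case
take $t_i=\lfloor z\rfloor$ if there is no such integer. Write $m=m_1m_2m_3$. Each
prime power dividing $m$ is at most $z^n$, so each $m_i$ is at most
$X^{1/3}z^n\leq y$. Once $t_1$ and $t_2$ are fixed, the conditions on $m_1$, $m_2$
and $m_3$ are independent of one another. Thus, on $[1,X]$, the function $a_z^-$
is a sum of at most $z^2$ convolutions of three functions, each supported in
$[1,y]$ and bounded by $d_n$.

In the definition of $c$, only $j\leq1/\theta$ contributes. We split all the
variables other than $m_0$ into dyadic ranges and apply Mellin inversion to $W$.
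This expresses $S_2$ as a sum of $\preccurlyeq z^2$ terms $\Sigma$, each
satisfying
\[
\frac{|\Sigma(\chi)|}X\ll\prod_{i=0}^{I}\frac{F_i^*(\chi)}{M_i}+X^{-2}.
\]
Here $I\leq3+1/\theta$, and $F_i$ has length $M_i$ and coefficients bounded by
$d_n$. Moreover $M_0\leq X^{1/2+\alpha/2}$, we have $M_i\leq y$ for $i\geq1$, and
$X/2\leq\prod M_i\ll X$.

\emph{Step 4: a fractional moment of $S_2$.} For a factor with
$M_i<X^{\theta^2}$ we use only $F_i^*\preccurlyeq M_i$. The product of the
remaining $M_i$ is at least $X^{1-3\theta}$. For these, put
$w_i=\log M_i/\log(y^2)$ if $M_i\leq y$, and put $w_0=\frac12$ if $M_0>y$. By
Lemma \ref{short}, or by (\ref{mv}) in the last case, we have
$\sum_{\chi\in\cX}(F_i^*(\chi)/M_i)^{1/w_i}\preccurlyeq1$. The sum of the $w_i$ is
at least
\[
\frac{1-3\theta}{1-2\alpha}\quad\text{if }M_0\leq y,\qquad\qquad
\frac12+\frac{\frac12-\frac\alpha2-3\theta}{1-2\alpha}\quad\text{if }M_0>y .
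\]
Both numbers exceed $1+\alpha/4$. Put $\sigma=(1+\alpha/4)^{-1}$. H\"older's
inequality, and the fact that $(\sum|x_\chi|^{s})^{1/s}$ decreases with $s$, give
$\sum_{\chi\in\cX}|\Sigma(\chi)/X|^{\sigma}\preccurlyeq1$. Since $\sigma<1$, the
function $x\mapsto x^\sigma$ is subadditive, and so
\[
\sum_{\chi\in\cX}|S_2(\chi)/X|^{\sigma}\preccurlyeq z^2 .
\]
Combining this with (\ref{sup}) and $1-\sigma\geq\alpha/5$, we find that
\[
\sum_{\chi\in\cX}|S_2(\chi)|\preccurlyeq X^{1-\alpha^2/40+2\theta}=X^{1-3\theta}.
\]
Together with (\ref{S1}), this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
If $\chi\notin\cX$, then $\chi(m)=1$ whenever $b_0(m)\neq0$. There is at least one
such character, and there are at most $n$. Summing $S(\chi)$ over all $\chi$, and
using Proposition \ref{equi}, (\ref{squares}) and then (\ref{pnt}), we obtain
\begin{align*}
(p-1)\sum_{m\equiv1\,(p)}b_0(m)W(m/X)
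&\geq\sum_qa(q)W(q/X)-O(X^{1-\theta/2})\\
&\geq\Bigl(\frac14-o(1)\Bigr)\frac X{\log X}.
\end{align*}
As $y^3>X$, every composite $m$ which contributes to the left side is a product
$q_1q_2$ of primes with $y<q_1\leq X^{1/2}$, and then $b_0(m)\leq n^2$. For given
$q_1$, the prime $q_2\leq X/q_1$ lies in a single class modulo $p$, and
$X/(pq_1)\geq X^{1/8}$ by (\ref{sizes}). By the Brun-Titchmarsh inequality and
Mertens' theorem, these $m$ contribute at most
\[
\frac{16n^2X}{\log X}\sum_{y<q_1\leq X^{1/2}}\frac1{q_1}
\leq\frac{48n^2\alpha X}{\log X}\leq\frac{0.12\,X}{\log X}.
\]
So the primes contribute at least $X/(10\log X)$ when $X$ is large.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{real}}

We shall show that the primes supplied by Theorem \ref{primes} are too numerous
for all of them to carry the small elements of Lemma \ref{small}. We first count
integers whose norm lies in a given class.

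\begin{lemma}\label{lattice}
Let $H_\iota=H_{\overline\iota}$ be positive numbers whose product $V$ is at least
$D$, and let $b$ be an integer prime to $p$. The number of $\xi\in\OK$ with
$|\iota(\xi)|\leq H_\iota$ for all $\iota$ and $\Nm\xi\equiv b\pmod p$ is
\[
\ll_n\frac V{\sqrt D}\left(\frac1p+\Bigl(\frac DV\Bigr)^{1/n}\right).
\]
\end{lemma}

\begin{proof}
We use standard facts from \cite[Chapter VIII]{cassels}. Let
$\lambda_1\leq\cdots\leq\lambda_n$ be the successive minima of $\OK$ with respect
to the given convex body in $K\otimes\R$. Then $\prod\lambda_j\asymp\sqrt D/V$.
Under the trace form, the dual lattice is the inverse different, whose nonzero
elements have norm at least $1/D$ in absolute value. The polar body is contained
in the body defined by the $H_\iota^{-1}$. So the first minimum of the dual is at
least $(V/D)^{1/n}$, and Mahler's transference theorem gives
$\lambda_n\ll(D/V)^{1/n}$.

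There is a basis of $\OK$ in which every lattice point of the body has coordinates
$x_j\ll1/\lambda_j$. Put $H=\min\{p,\lceil(V/D)^{1/n}\rceil\}$. These coordinate
vectors are covered by $O(VD^{-1/2}H^{-n})$ cubes, each a product of $n$ sets of
$H$ consecutive integers. Modulo $p$, the expression $\Nm\xi-b$ is a polynomial in
the $x_j$ of degree at most $n$ with nonzero constant term. It therefore has at
most $nH^{n-1}$ zeros in each cube.
\end{proof}

\begin{proposition}\label{core}
There is an absolute constant $\eta_0>0$ such that only finitely many pairs
$(K,p)$ with $n\geq3$ have the following property: at every prime $\fl$ of $K$ with
$\Nm\fl\equiv1\pmod p$, there is a Jacobi element $J$ with
$\kappa(J)\leq p^{\eta_0}$.
\end{proposition}

\begin{proof}
Suppose that $(K,p)$ has this property for some $\eta_0\leq\frac16$, and put
$B=p^{\eta_0}$. We first show that
\begin{equation}\label{bounded}
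n\leq C\qquad\text{and}\qquad D\leq p^{C}
\end{equation}
for an absolute constant $C$, independent of $\eta_0$. Take $\fl$ as in Lemma
\ref{crude}, and write $\ell=\Nm\fl$. Lemma \ref{small} gives
$\ell\geq(\rho/B)^n\geq p^{n/6}$, so $n\log p\leq6\log\ell$. Lemma \ref{disc} then
gives $\log Q\ll(\log\ell)^2$. Hence $\ell\ll(p(\log\ell)^2)^{2/\delta}$, so that
$\log\ell\ll\log p$. This bounds $n$, and a second application of Lemma \ref{disc}
bounds $D$.

We may therefore fix $n$. Let $\nu$ be as in Theorem \ref{primes}, and suppose also
that $\eta_0\leq\nu/(30n)$. By (\ref{bounded}) and Hermite's theorem, it suffices
to obtain a contradiction when $p$ is large. Put
\[
X=Dp^{\,n-\nu}.
\]
Then $X\geq Q^{1-\nu}$ and $\log X\ll\log p$. Let $\Pi$ be the number of primes
$\fl$ with $X/2<\Nm\fl\leq X$ and $\Nm\fl\equiv1\pmod p$. Theorem \ref{primes}
gives
\begin{equation}\label{lower}
\Pi\gg\frac X{p\log p}.
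\end{equation}

To each such $\fl$ attach $\mu_\iota$, $\gamma$ and $\xi$ as in Lemma \ref{small}.
Then
\[
|\Nm\gamma|\leq A:=(4B/p)^{n/2}X^{1/2}=(4B)^{n/2}p^{-\nu/2}\sqrt D .
\]
So there are $O(A(\log p)^{n})$ possibilities for the ideal $\gamma\OK$.
Multiplying $J$ by a unit $u$ of $\OK$ replaces $(\mu_\iota,\gamma,\xi)$ by
$(|\iota(u)|^2\mu_\iota,u\gamma,u^2\xi)$. We may thus assume that $\gamma$ is
determined by this ideal.

Each ratio $\mu_\iota/|\iota(\gamma)|^2$ is at least $\rho/(nB)\geq1$, and the
product of these ratios is at most $X$. So each lies in $[1,X]$. Round them up to
powers of $2$. For given $\gamma$, this produces $O((\log p)^n)$ systems
$(\mu'_\iota)$, one of which satisfies $\mu_\iota\leq\mu'_\iota\leq2\mu_\iota$.

Now $|\iota(\xi)|\leq H_\iota:=\sqrt nB\mu'_\iota$, and the product $V$ of the
$H_\iota$ satisfies $X\leq V\ll B^nX$. In particular
$(D/V)^{1/n}\leq p^{-1+\nu/n}$. Also $\Nm\xi=b\,\Nm\fl$ with
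$1\leq|b|\leq B^n<p$, so $\Nm\xi\equiv b\pmod p$. By Lemma \ref{lattice}, for given
$(\mu'_\iota)$ and $b$ there are $O(B^nXD^{-1/2}p^{-1+\nu/n})$ possibilities for
$\xi$. Finally, $\xi$ determines $\fl$, which is its only prime factor of norm
greater than $X/2$. Altogether,
\begin{align*}
\Pi&\ll A(\log p)^{2n}\cdot B^{n}\cdot B^{n}XD^{-1/2}p^{-1+\nu/n}\\
&\ll(\log p)^{2n}B^{5n/2}p^{-\nu/2+\nu/n}\,\frac Xp .
\end{align*}
Since $n\geq3$ and $B^{5n/2}\leq p^{\nu/12}$, this is
$O((\log p)^{2n}p^{-\nu/12}X/p)$. For large $p$ this contradicts (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta=\eta_0/2$, and combine Propositions \ref{jacobi} and \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $(K,p)$ be as in the statement. By \cite[Theorem 1.1]{gj}, $p$ is unramified in
$K$. So $R$ is the CM field $E=K(\zeta)$, its ring of integers is $\Gamma$, and
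$E/K$ is totally ramified at the primes above $p$. For each intermediate field $F$,
the narrow Hilbert class field of $F$ is therefore linearly disjoint from $E$ over
$F$. As $E$ is totally imaginary, the narrow class number of $F$ divides the class
number of $E$, and so is odd. Taking $F=K$, we see from (b) that $K$ has narrow
class number $1$. Taking $F$ to be the maximal real subfield $E^+$, we see that
every totally positive unit of $E^+$ is a square.

Let $\Nm\fl\equiv1\pmod p$, and let $\xi$ be a totally positive generator of $\fl$.
By Proposition \ref{jacobi} there is a Jacobi element $J$ at $\fl$. Then
$J\overline J/\xi$ is a totally positive unit of $E^+$, and so equals $u^2$ for some
unit $u$ of $E^+$. The Jacobi element $J'=J/u$ satisfies
$J'\overline{J'}=\xi\in K$, and hence $\kappa(J')=1$. Now apply Proposition
\ref{core}.
\end{proof}

\section{Quadratic Fields}

For $n=2$ the primes that we need are available for almost all $p$, by the
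following theorem of Bombieri, Friedlander and Iwaniec \cite{bfi}. There is an
absolute constant $C$ such that, for $M=x^{1/2+\beta}$ with
$0\leq\beta\leq\frac15$,
\begin{equation}\label{eq:bfi}
\sum_{M<m\leq2M}\left|\pi(x;m,1)-\frac{\pi(x)}{\varphi(m)}\right|
\ll\frac{\beta^2x}{\log x}+\frac{x(\log\log x)^{C}}{(\log x)^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Implied constants may depend on $K$ and $B$. Let $P$ be large, and put
$x=(P/4B)^2$ and $M=DP$, so that $0\leq\beta\ll1/\log P$. Suppose that
$P<p\leq2P$ and that $K$ is Hilbert-Speiser of type $C_p$ with bound $B$. Every
prime $\ell\equiv1\pmod{Dp}$ splits in $K$, so Proposition \ref{key} shows that
$\pi(x;Dp,1)=0$. The modulus $m=Dp$ therefore contributes $\gg x/(P\log P)$ to the
left side of (\ref{eq:bfi}). Hence the number of such $p$ is
$O(P(\log\log P)^C/(\log P)^2)$, and the theorem follows on summing over dyadic
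ranges.
\end{proof}

\end{document}
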